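# Tight Lagrangian Submanifolds and the Symmetry of the Fundamental Cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1991 Y.-G. Oh classified the tight Lagrangian submanifolds of $\mathbb{CP}^n$ and asked whether the real forms are the only tight ones in the other Hermitian symmetric spaces. We solve this problem for every irreducible space of rank two. The globally tight Lagrangian submanifolds are exactly the real forms. The locally tight ones are the real forms and one explicit one-parameter family in each complex quadric. In arbitrary rank, we prove that a globally tight Lagrangian submanifold satisfying the Arnold inequality is a real form.

The method is that of second order families, used by Bryant and Ionel for special Lagrangian submanifolds. We show that tightness forces the fundamental cubic to have a large symmetry at each point, find its normal form, and identify the submanifolds that realize it.

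**Contents.** 1. Introduction. 2. Lagrangian Geometry in Hermitian Symmetric Spaces. 3. Second Order Families.

## 1 Introduction

A Hermitian symmetric space $M$ of compact type carries a Kähler form $\omega$ and a transitive Hamiltonian action of a compact group $G$ of isometries. Let $L\subset M$ be a closed Lagrangian submanifold, and let $SB(L)$ be the sum of its $\mathbb Z_2$-Betti numbers. If $g\in G$ is near the identity and $gL$ is transverse to $L$, Morse theory gives
$$\#(L\cap gL)\ge SB(L).$$
The submanifold is *locally tight* if equality always holds. It is *globally tight* if equality holds for all $g\in G$ with $gL$ transverse to $L$.

These notions were introduced by Oh [O1]. He proved that $\mathbb{RP}^n$ is the only locally tight Lagrangian submanifold of $\mathbb{CP}^n$ for $n\geq2$. He also posed the problem of classifying the tight Lagrangian submanifolds of the other Hermitian symmetric spaces, and asked whether the real forms are the only ones. Iriyeh and Sakai [IS] solved the problem for $S^2\times S^2$. Tanaka and Tasaki [TT] proved that all real forms are globally tight. Gorodski and Podestà [GP] classified the tight Lagrangian $\mathbb Z_2$-homology spheres in irreducible compact homogeneous Kähler manifolds. To our knowledge, no classification without a hypothesis on $L$ was known in any irreducible space of rank greater than one.

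The idea that we use comes from special Lagrangian geometry. The second fundamental form of a Lagrangian submanifold is a cubic form, its *fundamental cubic*. Bryant [B] in dimension 3 and Ionel [I] in dimension 4 studied the special Lagrangian submanifolds whose cubic has a nontrivial stabilizer at every point. They first list the normal forms of such cubics, and then use the structure equations to find the submanifolds. In their work the symmetry is a hypothesis. Here it turns out to be a consequence of tightness.

In Section 3.1 we prove that the cubic of a locally tight submanifold is locally constant along the intersections of the tangent space with the orbits of the isotropy group of $M$. This holds in any rank.

In Section 3.2 we consider the irreducible spaces of rank two. These are the quadrics $Q_n$ with $n\ge3$, the Grassmannians $G_2(\mathbb C^m)$ with $m\ge5$, $SO(10)/U(5)$, and $E_6/(\mathrm{Spin}(10)\cdot U(1))$. We show that the cubic vanishes unless $M=Q_n$, where one normal form with symmetry $O(n-1)$ can occur. It is realized by a family of embeddings of $(S^1\times S^{n-1})/\mathbb Z_2$ that are locally but not globally tight. This gives the complete solution of Oh's problem, local and global, for all these spaces (Theorem 3.5).

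In Section 3.3 we allow $M$ to be reducible and of any rank. We show that a globally tight $L$ is a real form, provided that $\#(L\cap\phi L)\ge SB(L)$ for all Hamiltonian diffeomorphisms $\phi$ with $\phi L$ transverse to $L$ (Theorem 3.6). We have not removed this hypothesis in rank three and higher.

## 2 Lagrangian Geometry in Hermitian Symmetric Spaces

### 2.1 Tight Lagrangian Submanifolds

Let $G$ be a compact connected semisimple Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. We realize $M\subset\mathfrak g$ as an adjoint orbit whose points satisfy $(\operatorname{ad}p)^3=-\operatorname{ad}p$, and we put $n=\dim_{\mathbb C}M$. At $p\in M$, let $K$ be the isotropy group and $\mathfrak k$ its Lie algebra. Then
$$T_pM=\mathfrak p=\mathfrak k^\perp,\qquad J=\operatorname{ad}p|_{\mathfrak p},\qquad\omega(u,u')=\langle Ju,u'\rangle .$$
For $X\in\mathfrak g$, the Killing field $X^*(p)=[X,p]$ equals $-J\operatorname{grad}f_X$, where $f_X(p)=\langle X,p\rangle$. So $f_X$ is its Hamiltonian.

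Throughout, $L\subset M$ is a smooth, closed, connected, embedded Lagrangian submanifold.

**Definition 2.1.** $L$ is *globally tight* if $\#(L\cap gL)=SB(L)$ for all $g\in G$ such that $gL$ is transverse to $L$. It is *locally tight* if this holds for all such $g$ in a neighborhood of the identity. It is *taut* if every Morse function of the form $f_X|_L$ has exactly $SB(L)$ critical points.

Since $M$ lies in a sphere, the squared distance from $X$ restricts to $\mathrm{const}-2f_X$. Thus the last notion is the usual tautness of $L$ in the Euclidean space $\mathfrak g$. We recall the results that we need.

**a. Real forms.** A *real form* of $M$ is the fixed point set of an antiholomorphic involutive isometry. The real forms are exactly the closed connected totally geodesic Lagrangian submanifolds [T]. They are globally tight [TT].

**b. Tautness.** The following observation is due to Oh [O1].

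**Lemma 2.2.** *A locally tight Lagrangian submanifold is taut.*

**Proof:** Identify a neighborhood of $L$ with a neighborhood of the zero section of $T^*L$. Then $\exp(tX)L$ is the graph of a 1-form $\pm t\,d(f_X|_L)+O(t^2)$, with the error measured in $C^1$. Suppose $f_X|_L$ is Morse and $t\ne0$ is small. Then the zeros of this form are nondegenerate and correspond bijectively to the critical points of $f_X|_L$. $\Box$

**Theorem 2.3** (Ozawa [Oz]). *On a compact taut submanifold of Euclidean space, every squared distance function is Morse–Bott. That is, each component of its critical set is a submanifold whose tangent space at each point is the kernel of the Hessian.*

**c. Rigidity.** The next lemma is Kuiper's argument [K].

**Lemma 2.4.** *Let $L$ be taut. If the differential and the Hessian of $f_X|_L$ vanish at one point $p$, then $X^*$ is everywhere tangent to $L$.*

**Proof:** For every $t\in\mathbb R$, the function $f_{p+tX}|_L$ has a nondegenerate local maximum at $p$. This is a global maximum. Otherwise a nearby Morse function $f_Y|_L$ would have two local maxima, and hence more than $SB(L)$ critical points.

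Thus $t(f_X-f_X(p))\le f_p(p)-f_p$ on $L$ for all $t$, and $f_X|_L$ is constant. Since $L$ is Lagrangian, $J\operatorname{grad}f_X$ is tangent to $L$. $\Box$

### 2.2 Structure equations

**a. The ambient space.** The second fundamental form of $M$ in $\mathfrak g$ is the parallel tensor $\alpha(u,u')=[Ju,u']\in\mathfrak k$. It satisfies
$$\alpha(u,Ju')=[u,u'].\tag{1}$$

**b. The fundamental cubic.** Write $P=T_pL$, so that $\mathfrak p=P\oplus JP$. The second fundamental form of $L$ in $M$ is $JC(u,u')$, where $C(u,u')\in P$. The tensor $C(u,u',u'')=\langle C(u,u'),u''\rangle$ is totally symmetric. The *fundamental cubic* is the function
$$c(v)=C(v,v,v)$$
on $TL$. The normal space of $L$ in $\mathfrak g$ is $\mathfrak k\oplus JP$, and the second fundamental form of $L$ in $\mathfrak g$ is
$$h(u,u')=\alpha(u,u')+JC(u,u').$$
If $X$ is normal to $L$ at $p$, the Hessian of $f_X|_L$ at $p$ is $\langle X,h\rangle$.

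**c. The Codazzi equation.** The tensor $\nabla h$ is totally symmetric.

**Lemma 2.5.** *For $v,Y\in P$, the $\mathfrak k$-component of $(\nabla_vh)(v,v)$ is $3\alpha(v,JC(v,v))$, and*
$$\langle(\nabla_vh)(v,v),JY\rangle=(\nabla_YC)(v,v,v).$$

**Proof:** Differentiate $h(v,v)$ along the geodesic of $L$ with velocity $v$. Its acceleration in $M$ is $JC(v,v)$. So the term $\alpha(v,v)$ contributes $2\alpha(v,JC(v,v))$ to the $\mathfrak k$-component, and the term $JC(v,v)$ contributes $\alpha(v,JC(v,v))$.

Next, differentiate $\langle h(u,u'),Ju''\rangle=C(u,u',u'')$ with $u,u',u''$ parallel in $L$. By (1), the normal part of the derivative of $Ju''$ in the direction $Y$ is $[Y,u'']$. Hence
$$\langle(\nabla_Yh)(u,u'),Ju''\rangle=(\nabla_YC)(u,u',u'')-\langle\alpha(u,u'),[Y,u'']\rangle.\tag{2}$$
Apply (2) to both sides of $\langle(\nabla_vh)(v,Y),Jv\rangle=\langle(\nabla_Yh)(v,v),Jv\rangle$. This gives
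$$(\nabla_vC)(v,v,Y)=(\nabla_YC)(v,v,v)+\langle\alpha(v,v),[v,Y]\rangle .$$
One more application of (2), to $\langle(\nabla_vh)(v,v),JY\rangle$, cancels the last term. $\Box$

## 3 Second Order Families

### 3.1 The symmetry forced by tightness

For a curve $v(t)$ in $TL$, let $\delta v$ denote its covariant derivative in $M$. Equation (3) below is a form of the classical Dupin condition for taut submanifolds. Equation (4) is what it becomes in the Lagrangian case.

**Proposition 3.1.** *Let $L$ be taut and $v\in P$. There exists $a\in P$ such that*
$$(\nabla_vh)(v,v)+3h(v,a)=0.\tag{3}$$
*The vector $b=C(v,v)-Ja\in\mathfrak p$ satisfies*
$$[v,b]=0,\qquad dc=3\langle b,\delta v\rangle\quad\text{on }T_v(TL).\tag{4}$$

**Proof:** Let $X$ be a normal vector at $p$ orthogonal to the subspace $h(v,P)$. Then $v$ lies in the kernel of the Hessian of $f_X|_L$. By Theorem 2.3, there is a curve $\gamma$ of critical points with $\gamma'(0)=v$.

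Along $\gamma$, the constant vector $X$ is normal to $L$ and $\langle X,h(\gamma',\cdot)\rangle=0$. Differentiating $\langle X,h(\gamma',\gamma')\rangle=0$ gives $\langle X,(\nabla_vh)(v,v)\rangle=0$. As this holds for all such $X$, we have $(\nabla_vh)(v,v)\in h(v,P)$, which is (3).

Since $Jb=JC(v,v)+a$, Lemma 2.5 and (1) show that the $\mathfrak k$-component of (3) is $3[v,b]=0$. Its $JP$-component is
$$(\nabla_YC)(v,v,v)=-3C(v,a,Y)\qquad(Y\in P).$$
Now take a curve in $TL$ through $v$, with base velocity $Y$ and covariant derivative $u$ in $L$. Then $\delta v=u+JC(Y,v)$, and the derivative of $c$ along the curve is
$$(\nabla_YC)(v,v,v)+3C(v,v,u)=-3C(v,a,Y)+3C(v,v,u)=3\langle b,\delta v\rangle.\qquad\Box$$

**Corollary 3.2.** *If $L$ is taut, then $c$ is constant along every smooth curve in $P$ that lies in one $K$-orbit.*

**Proof:** Along such a curve, $\delta v=[Z,v]$ for some $Z\in\mathfrak k$. Then $\langle b,[Z,v]\rangle=\langle Z,[v,b]\rangle=0$. $\Box$

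*Remark.* In $\mathbb{CP}^n$ the $K$-orbits are spheres. For $n\geq2$ the odd function $c$ is therefore zero, which recovers Oh's theorem.

### 3.2 Spaces of rank two

In this section $M$ is irreducible of rank two, so $n\geq3$. We use the following standard facts on strongly orthogonal roots and restricted roots [H, W]. The inner product is scaled so that the isomorphisms in (R1) are isometries.

**(R1)** Every maximal abelian subspace $\mathfrak a\subset\mathfrak p$ has an orthonormal basis $e_1,e_2$ such that the spaces $\mathfrak g_j=\operatorname{span}(e_j,Je_j,[e_j,Je_j])$ are commuting copies of $(\mathbb R^3,\times)$. The orbit of $p$ under $\exp(\mathfrak g_1\oplus\mathfrak g_2)$ is a totally geodesic complex submanifold. It is a translate of the product of the unit spheres $\Sigma_j\subset\mathfrak g_j$. The group $G$ acts transitively on such triples $(p,e_1,e_2)$, and any signed permutation of $e_1,e_2$ gives another one.

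**(R2)** Write the points of $\mathfrak a$ as $\lambda_1e_1+\lambda_2e_2$. There is an orthogonal decomposition
$$\mathfrak p=\mathfrak a\oplus J\mathfrak a\oplus\mathfrak p_+\oplus\mathfrak p_-\oplus\mathfrak p_1\oplus\mathfrak p_2 .$$
Here $\mathfrak p_\pm$ is the root space of a multiple of $\lambda_1\pm\lambda_2$, while $\mathfrak p_j$ and $\mathbb RJe_j$ are root spaces of multiples of $\lambda_j$. We have $J\mathfrak p_+=\mathfrak p_-\ne0$ and $J\mathfrak p_j=\mathfrak p_j$. The spaces $\mathfrak p_1,\mathfrak p_2$ have the same dimension, which is zero exactly when $M=Q_n$.

**(R3)** Let $u\neq0$ lie in the root space of $\beta$. Then a one-parameter subgroup of $K$ fixes $\ker\beta\subset\mathfrak a$ and acts by nontrivial rotations on the plane spanned by $u$ and the line $(\ker\beta)^\perp\subset\mathfrak a$.

Every $v\in\mathfrak p$ can be written as $\lambda_1e_1+\lambda_2e_2$ with $\lambda_1\ge\lambda_2\ge0$. The invariant polynomials
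$$q=\lambda_1^2+\lambda_2^2,\qquad r=\lambda_1^2\lambda_2^2$$
separate the $K$-orbits. The map $v\mapsto v^{(3)}=\lambda_1^3e_1+\lambda_2^3e_2$ is the gradient of $(q^2-2r)/4$, so it is an equivariant polynomial map.

We call $v$ *regular* if $\lambda_1>\lambda_2>0$. In that case its centralizer in $\mathfrak p$ is $\mathfrak a$. On the regular vectors of $TM$, the $\lambda_j$ and $e_j$ are smooth functions of $v$, and $d\lambda_j=\langle e_j,\delta v\rangle$.

We first determine which cubics can occur.

**Proposition 3.3.** *Let $L\subset M$ be taut, and suppose that $C\ne0$ at $p$. Then $M=Q_n$. Moreover, there is a triple $(p,e_1,e_2)$ as in (R1) such that $P=\mathfrak a\oplus\mathfrak p_-$ and*
$$c(x)=\kappa\,(x_0^3+3x_0|x'|^2)\qquad\text{for some }\kappa>0,\tag{5}$$
*where $x=x_0(e_1+e_2)/\sqrt2+x'$ with $x'\perp e_1+e_2$. In particular, the cubic is invariant under $O(n-1)$.*

**Proof:** We divide the proof into four steps.

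*Step 1. The vector $b$ at generic points.* Suppose that $dq\wedge dr$ vanishes identically on $P$. Then $r$ is constant on the unit sphere of $P$, so this sphere lies in one $K$-orbit. By Corollary 3.2, the odd function $c$ is constant on it, hence zero. This contradicts the hypothesis.

Let $\Omega\subset TL$ be the open set of regular vectors for which the orthogonal projections of $e_1,e_2$ to the tangent space of $L$ are independent. Then $\Omega\cap P$ is the set where $(dq\wedge dr)|_P\ne0$. So it is the complement of a proper algebraic subset of $P$.

For $v\in\Omega$, the first equation in (4) gives $b=b_1e_1+b_2e_2$. The projection of $b$ to the tangent space of $L$ is $C(v,v)$, and this determines $b$. Hence $b$ and $a=J(b-C(v,v))$ are smooth on $\Omega$.

The second equation in (4) becomes
$$dc=3(b_1\,d\lambda_1+b_2\,d\lambda_2)\qquad\text{on }\Omega.\tag{6}$$
Since $(\lambda_1,\lambda_2)$ is a submersion on $\Omega$, the functions $c,b_1,b_2$ are locally functions of $\lambda_1,\lambda_2$ alone. We put
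$$\ell_j=b_j/\lambda_j,\qquad\nu_j=\sqrt{\lambda_j^2+\ell_j^2}.$$

*Step 2. Products of circles in $L$.* For $v\in\Omega$, let $\gamma$ be the short curve in $L$ with $\gamma'(0)=v$ whose covariant acceleration in $L$ is $a(\gamma')$. Its covariant acceleration in $M$ is
$$a+JC(\gamma',\gamma')=Jb=b_1Je_1+b_2Je_2.$$
This vector is orthogonal to $e_1$ and $e_2$. So the $\lambda_j$ are constant along $\gamma$, and by Step 1 so are the $b_j$.

Thus $\gamma$ solves the equation $\delta\gamma'=b_1Je_1(\gamma')+b_2Je_2(\gamma')$ in $M$, with constant $b_1,b_2$. By (R1), one solution with the same initial data is $\mathrm{const}+\gamma_1+\gamma_2$, where $\gamma_j$ is a circle in $\Sigma_j$ with speed $\lambda_j$ and geodesic curvature $b_j/\lambda_j^2$. By uniqueness, this solution is $\gamma$.

The angular speed of $\gamma_j$ in $\mathfrak g_j\cong\mathbb R^3$ is $\nu_j$. Therefore, in $\mathfrak g$,
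$$\gamma'''=-\nu_1^2\lambda_1e_1-\nu_2^2\lambda_2e_2 .$$
On the other hand, $\gamma''=a+h(\gamma',\gamma')$. The normal part of $\gamma'''$ is then $(\nabla_{\gamma'}h)(\gamma',\gamma')+3h(\gamma',a)$, which vanishes by (3). So $\gamma'''$ is tangent to $L$, as is $\gamma'=\lambda_1e_1+\lambda_2e_2$.

Consequently, if $\nu_1\ne\nu_2$ at $v$, then $e_1$ and $e_2$ are tangent to $L$ all along $\gamma$. The covariant derivative of $e_j=\gamma_j'/\lambda_j$ in $M$ is $\ell_jJe_j$, and its normal part is $JC(\gamma',e_j)$. We have proved:
$$\nu_1\ne\nu_2\text{ at }v\in\Omega\cap P\quad\Longrightarrow\quad e_1,e_2\in P\ \text{ and }\ C(v,e_j)=\ell_je_j.\tag{7}$$

*Step 3. The two angular speeds differ somewhere.* Suppose that $\nu_1=\nu_2=\nu$ on all of $\Omega\cap P$. Write $b=\beta_0v+\beta_1v^{(3)}$. Since $b$ projects to $C(v,v)$, Cramer's rule shows that $\beta_0,\beta_1$ are rational functions on $P$. We have $\ell_j=\beta_0+\beta_1\lambda_j^2$. Hence
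$$m=\ell_1+\ell_2\qquad\text{and}\qquad 2\nu^2=q+\ell_1^2+\ell_2^2$$
are rational functions on $P$. Both $m$ and $\nu$ are positively homogeneous of degree one.

Differentiate (6), using $b_j=\lambda_j\ell_j$ and $\lambda_jd\lambda_j=\nu\,d\nu-\ell_jd\ell_j$. We get
$$0=\sum_jd\ell_j\wedge\lambda_jd\lambda_j=\nu\,dm\wedge d\nu .$$
Contracting with the Euler vector field gives $d(m/\nu)=0$. So $m=k\nu$ on some open set, with $k$ constant.

We have $|k|<2$, because $|\ell_j|<\nu$. We also have $k\ne0$, because $\ell_1=-\ell_2$ would give $\lambda_1=\lambda_2$. Now
$$m(\ell_1-\ell_2)=\lambda_2^2-\lambda_1^2,\qquad m^2+(\ell_1-\ell_2)^2=4\nu^2-2q .$$
Eliminating $\ell_1-\ell_2$ and $\nu$ gives
$$\Bigl(\frac4{k^2}-1\Bigr)m^4-2qm^2-(q^2-4r)=0 .$$
Thus the rational function $m$ is integral over the polynomial ring of $P$. It is therefore a polynomial, and by homogeneity it is a linear form.

The identity $m^2=k^2\nu^2$ between rational functions holds on all of $\Omega\cap P$, where $2\nu^2\ge q$. By continuity, $m^2\ge k^2q/2$ on $P$. This is impossible, since $q$ is positive definite and a linear form on $P$ has a nonzero kernel.

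*Step 4. The normal form.* By Step 3, there is a nonempty open set $U\subset\Omega\cap P$ on which $\nu_1\ne\nu_2$ and $c\ne0$. Fix a vector in $U$, with its frame $e_1,e_2$. By (7), $\mathfrak a\subset P$, and $C(v,e_1,e_2)=0$ for all $v$ in the open subset $U\cap\mathfrak a$ of $\mathfrak a$. Hence
$$c|_{\mathfrak a}=\kappa_1\lambda_1^3+\kappa_2\lambda_2^3,\qquad(\kappa_1,\kappa_2)\ne(0,0).$$

Again by (7), $v^{(3)}\in P$ for all $v\in U$, and therefore for all $v\in P$. So the differential of $v\mapsto v^{(3)}$ at any $v\in\mathfrak a$ preserves $P$. By equivariance, it acts on the root space of $\beta$ as multiplication by $\beta(v^{(3)})/\beta(v)$. Its eigenvalues are
$$3\lambda_j^2\ \text{ on }\mathbb Re_j,\qquad\lambda_j^2\ \text{ on }\mathbb RJe_j\oplus\mathfrak p_j,\qquad\lambda_1^2\mp\lambda_1\lambda_2+\lambda_2^2\ \text{ on }\mathfrak p_\pm .$$
These are distinct for generic $v\in\mathfrak a$. Since $P\perp J\mathfrak a$, we obtain
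$$P=\mathfrak a\oplus(P\cap\mathfrak p_+)\oplus(P\cap\mathfrak p_-)\oplus(P\cap\mathfrak p_1)\oplus(P\cap\mathfrak p_2).$$
From $\mathfrak p=P\oplus JP$ and (R2) it follows that
$$\mathfrak p_j=(P\cap\mathfrak p_j)\oplus J(P\cap\mathfrak p_j),\qquad\mathfrak p_-=(P\cap\mathfrak p_-)\oplus J(P\cap\mathfrak p_+).$$

Suppose $P$ contains a nonzero vector of the root space of $\beta$. The rotations in (R3) then move each $v\in\mathfrak a$ to its mirror image in $\ker\beta$, along a curve in $P\cap Kv$. By Corollary 3.2, $c|_{\mathfrak a}$ is invariant under this reflection. This gives three implications:

1. If $\mathfrak p_1$ and $\mathfrak p_2$ are nonzero, then $\kappa_1=\kappa_2=0$.
2. If $P\cap\mathfrak p_-\ne0$, then $\kappa_1=\kappa_2$.
3. If $P\cap\mathfrak p_+\ne0$, then $\kappa_1=-\kappa_2$.

Therefore $M=Q_n$, and exactly one of the spaces $P\cap\mathfrak p_\pm$ is nonzero. Replacing $e_2$ by $-e_2$ if necessary, we have $P=\mathfrak a\oplus\mathfrak p_-$ and $\kappa_1=\kappa_2\ne0$. Changing the signs of both $e_1$ and $e_2$ if necessary, we may assume $\kappa_1>0$.

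Finally, by (R3), any $x\in P$ can be rotated within $P\cap Kx$ to the point of $\mathfrak a$ with $\lambda_{1,2}=(x_0\pm|x'|)/\sqrt2$. Corollary 3.2 now gives (5), with $\kappa=\kappa_1/\sqrt2$. $\Box$

#### 3.2.1 $O(n-1)$-symmetry

*Example.* Regard $Q_n$ as the set of unit decomposable bivectors in $\Lambda^2\mathbb R^{n+2}=\mathfrak{so}(n+2)$, that is, as the set of oriented 2-planes. Fix an oriented plane $\Pi$, and let $I$ be its rotation by $\pi/2$. For $0\le\theta<\pi/2$, define
$$L_\theta=\{\,u\wedge(\sin\theta\,Iu+\cos\theta\,y)\ :\ u\in\Pi,\ y\in\Pi^\perp,\ |u|=|y|=1\,\}.$$
Equivalently, $L_\theta$ consists of the oriented planes $E$ with $E\cap\Pi\ne0$ and $\langle E,\Pi\rangle=\sin\theta$.

This is an orbit of $H=SO(2)\times SO(n)$, diffeomorphic to $(S^1\times S^{n-1})/\mathbb Z_2$, so $SB(L_\theta)=4$. For $X$ in the Lie algebra $\mathfrak h$ of $H$, the function $f_X$ is constant on $L_\theta$. Hence $L_\theta$ is Lagrangian. The submanifold $L_0$ is a real form. These orbits are known from the classification of homogeneous Lagrangian submanifolds of $Q_n$ by Ma and Ohnita [MO].

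**Lemma 3.4.** *For $0<\theta<\pi/2$, the submanifold $L_\theta$ is locally tight but not globally tight. For each $\kappa>0$, some $L_\theta$ has the fundamental cubic (5).*

**Proof:** If $g\Pi\perp\Pi$, a plane meeting both $\Pi$ and $g\Pi$ nontrivially has $\langle E,\Pi\rangle=0$. So $L_\theta\cap gL_\theta$ is empty, and $L_\theta$ is not globally tight.

Now let $g$ be near the identity, with $gL_\theta$ transverse to $L_\theta$. The Morse inequalities give at least four intersection points. The number of points does not change under a small perturbation of $g$, so for the upper bound we may take $g$ generic.

Then $\Pi$ and $g\Pi$ have oriented orthonormal bases $\epsilon_1,\epsilon_2$ and $\epsilon_1',\epsilon_2'$ with $\langle\epsilon_i,\epsilon_j'\rangle=t_i\delta_{ij}$, where $1>t_1>t_2>0$. A point of $L_\theta\cap gL_\theta$ has the form $u\wedge u'/|u\wedge u'|$, where $u=\sum u_i\epsilon_i$ and $u'=\sum u_i'\epsilon_i'$ are unit vectors satisfying
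$$t_2u_1u_2'-t_1u_2u_1'=t_1u_1u_2'-t_2u_2u_1'=\sin\theta\,|u\wedge u'| .$$
The first equality gives $(u_1',u_2')=\pm(u_1,-u_2)$, and the sign is fixed by $\sin\theta>0$. Put $z=u_1^2$. Squaring the second equality gives
$$(t_1+t_2)^2z(1-z)=\sin^2\theta\,\bigl(1-((t_1+t_2)z-t_2)^2\bigr).$$
This is a quadratic equation in $z$, with leading coefficient $-(t_1+t_2)^2\cos^2\theta\neq0$. Each root gives at most two lines $\mathbb Ru$, and each line gives at most one intersection point. So there are exactly four points, and $L_\theta$ is locally tight.

As a subset of $\mathfrak g$, $L_\theta$ is a translate of $\cos\theta\cdot L_0$. So $|h|\to\infty$ as $\theta\to\pi/2$. Since $\alpha$ is bounded, $|C|\to\infty$ as well. The norm $|C|$ is constant on $L_\theta$, continuous in $\theta$, and zero at $\theta=0$. Hence it takes every positive value. By Lemma 2.2 and Proposition 3.3, the cubic then has the form (5), and $\kappa$ is a fixed multiple of $|C|$. $\Box$

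**Theorem 3.5.** *Let $M$ be an irreducible Hermitian symmetric space of compact type and rank two. Let $L\subset M$ be a closed connected embedded Lagrangian submanifold.*

1. *$L$ is locally tight if and only if either $L$ is a real form, or $M=Q_n$ and $L$ is congruent to $L_\theta$ for some $0<\theta<\pi/2$.*
2. *$L$ is globally tight if and only if it is a real form.*

**Proof:** Suppose that $L$ is locally tight. By Lemma 2.2 it is taut. If $C\equiv0$, then $L$ is totally geodesic, and so it is a real form.

Otherwise, choose $p\in L$ with $C\ne0$. By Proposition 3.3, $M=Q_n$, and the tangent space and the cubic at $p$ are determined by a triple $(p,e_1,e_2)$ and a number $\kappa>0$. Choose $\theta$ with the same $\kappa$, by Lemma 3.4. Since $G$ is transitive on the triples, we may move $L$ so that $L$ and $L_\theta$ have the same tangent space and the same cubic at $p$. They then have the same $h$ at $p$.

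Let $X\in\mathfrak h$. The function $f_X$ is constant on $L_\theta$, so $X$ is normal at $p$ and $\langle X,h\rangle=0$. Hence the differential and the Hessian of $f_X|_L$ vanish at $p$. By Lemma 2.4, $X^*$ is tangent to $L$.

Therefore $L$ is $H$-invariant and contains the orbit $H\cdot p=L_\theta$. Both are closed connected manifolds of dimension $n$, so $L=L_\theta$.

The converse in the first statement, and the second statement, now follow from Lemma 3.4 and the global tightness of real forms. $\Box$

### 3.3 Spaces of arbitrary rank

We now let $M$ be any Hermitian symmetric space of compact type. We say that $L$ *satisfies the Arnold inequality* if $\#(L\cap\phi L)\ge SB(L)$ for every Hamiltonian diffeomorphism $\phi$ with $\phi L$ transverse to $L$. This holds whenever the Floer homology of $L$ over $\mathbb Z_2$ is defined and has rank $SB(L)$. The real forms of irreducible spaces satisfy it [O2].

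The symmetry that we use here is the geodesic symmetry $s_p=\exp(\pi p)\in G$. It preserves $T_pL$ and changes the sign of the cubic.

**Theorem 3.6.** *Let $M$ be a Hermitian symmetric space of compact type. A globally tight Lagrangian submanifold $L\subset M$ that satisfies the Arnold inequality is a real form.*

**Proof:** Suppose that $C\ne0$ at some $p\in L$. We will find $g\in G$ near $s_p$ such that two points of $L\cap gL$ can be removed by a Hamiltonian isotopy.

Choose a $K$-equivariant Darboux chart from a ball in $\mathfrak p$ to $M$, whose differential at $0$ is the identity. Since $s_p$ acts as $-1$, the Christoffel symbols vanish at $0$. So, near $p$, $L$ is a graph $\{x+J\nabla\psi(x):x\in P\}$ with
$$\nabla\psi(x)=\tfrac12C(x,x)+O(|x|^3).$$
For $g$ near $s_p$, the submanifold $gL$ is likewise the graph of some $\nabla\psi_g$, depending smoothly on $g$. The points of $L\cap gL$ near $p$ are the zeros of $V_g=\nabla\psi-\nabla\psi_g$. An intersection point is transverse exactly when the zero is nondegenerate.

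Take $g(t,Y)=\exp(Y)\exp(tp)s_p$, with $t\in\mathbb R$ and $Y\in P$. We have three pieces of information:

- $\nabla\psi_{s_p}(x)=-\nabla\psi(-x)$.
- $\exp(tp)$ fixes $p$ and acts in the chart as $e^{tJ}$.
- $Y^*(p)=-JY$.

Give $x$ and $t$ weight 1, and $Y$ weight 2. The three facts determine the Taylor expansion of $V_{g(t,Y)}$ through weight 2:
$$V_{g(t,Y)}(x)=C(x,x)-tx+Y+(\text{terms of weight}\ge3).$$
Hence, as $\varepsilon\to0$,
$$\varepsilon^{-2}\,V_{g(\varepsilon,\varepsilon^2Y)}(\varepsilon x)\longrightarrow C(x,x)-x+Y\tag{8}$$
in $C^1$ on compact sets.

Let the unit vector $u$ maximize $c$ on the unit sphere of $P$, and put $\mu=c(u)>0$. The first and second derivative tests give $C(u,u)=\mu u$, and $C(u,w,w)\le\mu/2$ for all unit $w\perp u$. Consider the vector fields
$$W_\sigma(x)=C(x,x)-x+\Bigl(\frac1{4\mu}+\sigma\Bigr)u$$
near the point $x_*=u/(2\mu)$.

At $x_*$, the derivative of $W_\sigma$ preserves $u^\perp$, and its eigenvalues there are at most $-1/2$. The $u^\perp$-component of $W_\sigma$ vanishes on the line $\mathbb Ru$. By the implicit function theorem, all zeros of $W_\sigma$ in a small closed ball $B$ around $x_*$ lie on this line. There we have
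$$W_\sigma(\xi u)=\Bigl(\mu\bigl(\xi-\tfrac1{2\mu}\bigr)^2+\sigma\Bigr)u .$$
So $x_*$ is the only zero of $W_0$ in $B$. For small $\sigma>0$, the field $W_{-\sigma}$ has exactly two zeros in $B$, both interior and nondegenerate, while $W_\sigma$ has none.

Let $\chi$ be a cutoff function supported in the interior of $B$ and equal to 1 near $x_*$. Put $\eta(x)=2\sigma\chi(x)\langle u,x\rangle$. The field $W_{-\sigma}+\nabla\eta$ equals $W_\sigma$ on a fixed neighborhood of $x_*$. On the rest of $B$ it differs by $O(\sigma)$ from $W_0$, which is bounded away from zero there. So it has no zeros in $B$ when $\sigma$ is small. Fix such a $\sigma$.

These properties persist under $C^1$-small perturbations of $W_{-\sigma}$. Take $Y=(\frac1{4\mu}-\sigma)u$ and $\varepsilon$ small in (8). By Sard's theorem, we can choose $g$ arbitrarily near $g(\varepsilon,\varepsilon^2Y)$ with $gL$ transverse to $L$. Then $V_g$ has exactly two zeros in $\varepsilon B$, and $V_g+\nabla\eta_\varepsilon$ has none, where $\eta_\varepsilon(x)=\varepsilon^3\eta(x/\varepsilon)$.

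Replacing $\psi_g$ by $\psi_g-\eta_\varepsilon$ is achieved by a Hamiltonian isotopy of $gL$, supported in the chart and generated by a cutoff of $\pm\eta_\varepsilon$. It removes these two intersection points and leaves the others unchanged.

Since $g$ is itself Hamiltonian and $\#(L\cap gL)=SB(L)$, we obtain a Hamiltonian image of $L$ that meets $L$ transversely in $SB(L)-2$ points. This contradicts the Arnold inequality. Hence $C\equiv0$, and $L$ is a real form. $\Box$

**Open Problem:**

In rank three and higher, it remains to classify the locally tight submanifolds and to remove the Arnold inequality from Theorem 3.6. Proposition 3.1 applies there, but taut examples of a new kind appear. For instance,
$$\{(x_1,x_2,x_3)\in(S^2)^3:\ x_1+x_2+x_3=0\}\cong SO(3)$$
is Lagrangian and is not a real form. It is taut, because the functions $f_X$ restrict to quadratic forms on $SO(3)\cong\mathbb{RP}^3$. We do not know whether such examples occur in irreducible spaces.
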